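\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CD}{\textnormal{CD}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{{#1}^{\circ}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\synt}[1]{\mathsf{#1}}

\title{A short conservativity proof for classical determinate truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
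Wcis{\l}o proved that the Fujimoto--Halbach truth theory $\CD$, with induction restricted to arithmetical formulae, is conservative over Peano Arithmetic. We give a short, self-contained proof which consists of Kripke's fixed-point construction and a single application of compactness.
\end{abstract}

\section{Introduction}

An axiomatic theory of truth adds to a base theory, here Peano Arithmetic ($\PA$), a predicate $T$ and some principles governing it. One of the first things to ask about such a theory is whether these principles, without any new instances of induction, have new arithmetical consequences. Those of the typed compositional theory $\CT^-$ do not. This result goes back to Kotlarski, Krajewski, and Lachlan \cite{kkl}, and its standard proof is due to Enayat and Visser \cite{ev}.

The theory $\CD$ of Fujimoto and Halbach \cite{fh} is untyped. Its truth predicate commutes with the connectives and quantifiers on all sentences, including those which mention $T$. Paradox is avoided by means of a second predicate $D$, read as ``determinate'': a sentence must agree in truth value with the statement that it is true only if it is determinate. Fujimoto and Halbach conjectured that $\CD^-$, the version with arithmetical induction only, is conservative over $\PA$, and Wcis{\l}o \cite{wcislo} proved this.

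His proof, the only one we know of, builds a sequence of full truth classes using resplendence and shows that they cohere on determinate sentences. Recursive saturation then closes the construction at stage $\omega$. Finally, the limit is extended to a full truth class by a new version of the Enayat--Visser elementary chain, designed for a domain which is not closed under subformulae.

The proof in this note needs no saturation, no resplendence, and no elementary chain. Nor does it assume that $\CT^-$ is conservative; it reproves that theorem along the way. It rests on two observations.
\begin{itemize}
\item The operation which generates Kripke's three-valued fixed point also acts on the two-valued completions of that fixed point, and there it is Tarski's operation. If we work with completions only, truth agrees with determinate truth automatically.
\item Enayat and Visser need a chain because every application of compactness creates new formulae, which must be handled by the next one. We index our predicates by \emph{complete types} instead of formulae. All the types can be listed in advance, so one application is enough.
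\end{itemize}

Several ingredients are borrowed. The fixed-point construction is Kripke's \cite{kripke}, and it is well known to work over any model of arithmetic (see \cite{elw}). Reading $D$ as ``has a classical value in a consistent fixed point'' and putting classical truth on top comes from \cite{fh} and from Castaldo and Nicolai \cite{cn}, who obtain standard models of $\CD$ in this way. The idea of satisfying finitely many compositional conditions by a finite recursion is from \cite{ev}. Schmerl \cite{schmerl} isolated the role of acyclic graphs in that argument, while retaining the chain. Our shapes of formulae are a coarse version of the syntactic similarity used in \cite{wcislo}, and Lemma \ref{lem_acyclic} is a special case of Ehrenfeucht's lemma \cite{ehrenfeucht}. We are not aware of an earlier use of types to eliminate the chain.

\section{Preliminaries}

We work in the language of arithmetic with two further unary predicates $T$ and $D$. The primitive logical operators are $\neg$, $\wedge$, and $\forall$. Syntax is formalised in $\PA$ as usual \cite{kaye}, and we identify expressions with their codes. Inside a model, ``term'', ``formula'', ``sentence'', and ``sequence'' are meant in the sense of that model. We write $\val{t}$ for the value of a closed term $t$ and $\num{x}$ for the numeral of $x$. The Appendix lists the facts about syntax that we use.

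\begin{definition}
The theory $\CD^-$ consists of $\PA$, with induction for arithmetical formulae only, and the universal closures of the following axioms. Here $s,t$ range over closed terms and $\bar{s},\bar{t}$ over sequences of closed terms. In $\synt{R1}$ and $\synt{R2}$, $\phi$ is any formula. Elsewhere, $\neg\phi$, $\phi\wedge\psi$, and $\forall v\phi$ are sentences. All of them may contain $T$ and $D$.
\begin{itemize}
\item[$\synt{T1}$] $T(s=t) \equiv \val{s}=\val{t}$.
\item[$\synt{T2}$] $Dx \rightarrow T(D\num{x})$.
\item[$\synt{T3}$] $Dx \rightarrow \big(Tx \equiv T(T\num{x})\big)$.
\item[$\synt{T4}$] $T\neg\phi \equiv \neg T\phi$.
\item[$\synt{T5}$] $T(\phi\wedge\psi) \equiv (T\phi \wedge T\psi)$.
\item[$\synt{T6}$] $T(\forall v\phi) \equiv \forall x\, T\phi(\num{x})$.
\item[$\synt{D1}$] $D(s=t)$.
\item[$\synt{D2}$] $D(T\num{x}) \equiv Dx$.
\item[$\synt{D3}$] $D(D\num{x}) \equiv Dx$.
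\item[$\synt{D4}$] $D\neg\phi \equiv D\phi$.
\item[$\synt{D5}$] $D(\phi\wedge\psi) \equiv \big((D\phi\wedge D\psi) \vee (D\phi\wedge T\neg\phi) \vee (D\psi\wedge T\neg\psi)\big)$.
\item[$\synt{D6}$] $D(\forall v\phi) \equiv \big(\forall x\, D\phi(\num{x}) \vee \exists x\,(D\phi(\num{x}) \wedge T\neg\phi(\num{x}))\big)$.
\item[$\synt{R1}$] $\val{\bar{s}}=\val{\bar{t}} \rightarrow \big(T\phi(\bar{s}) \equiv T\phi(\bar{t})\big)$.
\item[$\synt{R2}$] $\val{\bar{s}}=\val{\bar{t}} \rightarrow \big(D\phi(\bar{s}) \equiv D\phi(\bar{t})\big)$.
\end{itemize}
\end{definition}

This is the theory of \cite{wcislo}. The first disjunct of $\synt{D6}$ is written there as $\forall x\, D\neg\phi(\num{x})$, which is equivalent by $\synt{D4}$.

\subsection{Shapes and types}

Let $\langle x,y\rangle$ be the Cantor code of the pair $(x,y)$ plus one. Provably in $\PA$, every $z\neq 0$ is uniquely of the form $\langle \ell(z),r(z)\rangle$, and $\ell(z),r(z)<z$. We set $\ell(0)=r(0)=0$.

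The \df{shape} of a formula is a code of its unlabelled syntactic tree. It is defined in $\PA$ by the recursion
\[
\sh(\neg\phi)=\sh(\forall v\phi)=\langle\sh(\phi),\sh(\phi)\rangle,
\qquad
\sh(\phi\wedge\psi)=\langle\sh(\phi),\sh(\psi)\rangle,
\]
with $\sh(x)=0$ if $x$ is atomic or is not a formula. Substituting terms into a formula does not change its shape.

Given $M\models\PA$, let $S$ be the set of all complete $1$-types without parameters of the arithmetical theory of $M$. Every element $a$ of every elementary extension of $M$ has its type $\tp(a)$ in $S$. Let $o=\tp(0)$; it is realised only by $0$. The functions $\ell$ and $r$ are definable without parameters, so the type $p$ of $a$ determines the types of $\ell(a)$ and $r(a)$. We denote these by $\ell p$ and $rp$.

\begin{lemma}\label{lem_acyclic}
The directed graph on $S$ with edges from each $p\neq o$ to $\ell p$ and to $rp$ has no cycles, and in particular no loops.
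\end{lemma}

\begin{proof}
Suppose that $p$ lies on a cycle, and let $a$ realise $p$ in an elementary extension of $M$. Then $a\neq 0$, and $\tp(\pi(a))=\tp(a)$ for some nonempty finite composition $\pi$ of $\ell$ and $r$. Since $\PA$ proves that $\pi(x)<x$ for $x\neq 0$, the recursion
\[
c(0)=0, \qquad c(x)=1-c(\pi(x)) \quad\text{for } x\neq 0
\]
defines in $\PA$, without parameters, a function with values in $\{0,1\}$. The formula $c(x)=0$ holds of exactly one of $a$ and $\pi(a)$, a contradiction.
\end{proof}

\section{The main result}

\begin{theorem}\label{th_main}
Every model of $\PA$ has an elementary extension which expands to a model of $\CD^-$. Consequently, $\CD^-$ is conservative over $\PA$.
\end{theorem}

\begin{proof}
The second statement follows from the first by the completeness theorem. To prove the first, fix $M\models\PA$.

A \df{valuation} is any function $f\colon M\to\{0,\half,1\}$. It is \df{classical} if it omits the value $\half$. It is \df{regular} if $f(\phi(\bar{s}))=f(\phi(\bar{t}))$ whenever $\phi$ is a formula and $\val{\bar{s}}=\val{\bar{t}}$. We write $f\sqsubseteq h$ if $h(x)=f(x)$ whenever $f(x)\neq\half$.

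For valuations $f$ and $h$, define the valuation $f*h$ on sentences by the strong Kleene rules:
\begin{align*}
(f*h)(s=t) &= 1 \text{ if } \val{s}=\val{t}, \text{ and } 0 \text{ otherwise},\\
(f*h)(Tt) &= f(\val{t}),\\
(f*h)(Dt) &= 1 \text{ if } f(\val{t})\neq\half, \text{ and } \half \text{ otherwise},\\
(f*h)(\neg\phi) &= 1-f(\phi),\\
(f*h)(\phi\wedge\psi) &= \min\{f(\phi),h(\psi)\},\\
(f*h)(\forall v\phi) &= \min\{f(\phi(\num{x})) : x\in M\}.
\end{align*}
If $x$ is not a sentence, let $(f*h)(x)=f(x)$.

\begin{claim}\label{cl_operation}
The operation $*$ is $\sqsubseteq$-monotone in both arguments. If $f$ and $h$ are both classical, or both regular, then so is $f*h$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_operation}]
In each clause, an output $0$ or $1$ persists when inputs equal to $\half$ are changed. For the two minima, this is because the output is $1$ iff all inputs are $1$, and is $0$ iff some input is $0$. This gives monotonicity. No clause has output $\half$ unless it has an input $\half$, so $*$ preserves classicality.

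Now let $f,h$ be regular and $\val{\bar{s}}=\val{\bar{t}}$. The same clause applies to $\phi(\bar{s})$ and to $\phi(\bar{t})$. If they are atomic sentences, their corresponding terms have equal values. If they are negations, conjunctions, or not sentences at all, the inputs agree by the regularity of $f$ and $h$. If $\phi=\forall v\psi$, the inputs $f(\psi(\bar{s},\num{x}))$ and $f(\psi(\bar{t},\num{x}))$ agree for every $x$ by the regularity of $f$.
\end{proof}

\begin{claim}\label{cl_kripke}
There is a regular valuation $k$ such that $k=k*k$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_kripke}]
Consider the regular valuations $f$ with $f\sqsubseteq f*f$. The constant $\half$ is one of them, and by Claim \ref{cl_operation} they are closed under $f\mapsto f*f$. They are also closed under suprema of $\sqsubseteq$-chains: the pointwise supremum $h$ is regular, and $f\sqsubseteq f*f\sqsubseteq h*h$ for all $f$ in the chain, so $h\sqsubseteq h*h$. Iterate $f\mapsto f*f$ through the ordinals, starting from $\half$ and taking suprema at limits. The sequence increases, so it reaches a fixed point.
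\end{proof}

Fix such a $k$. A \df{completion} is a classical regular valuation $f$ with $k\sqsubseteq f$. One example is $\lfloor k\rfloor$, obtained by rounding $\half$ down to $0$. Moreover,
\begin{equation}\label{eq_closed}
\text{if $f$ and $h$ are completions, then so is $f*h$,}
\end{equation}
since by Claim \ref{cl_operation} it is classical and regular, and $k=k*k\sqsubseteq f*h$.

We can represent a valuation by two unary predicates, for the values $0$ and $1$. Then regularity, classicality, the relation $\sqsubseteq$, and equations involving $*$ are all expressed by first-order sentences. In particular, $k$ remains a regular fixed point in every elementary extension of $(M,k)$, where we denote it by the same letter.

\begin{claim}\label{cl_compactness}
There are $(N,k)\succeq(M,k)$ and completions $g_p$ on $N$, one for each type $p\in S$, such that
\begin{equation}\label{eq_system}
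g_p=g_{\ell p}*g_{rp} \qquad\text{for all } p\neq o.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_compactness}]
Introduce new symbols for each $g_p$. Consider the theory consisting of the elementary diagram of $(M,k)$, the sentences ``$g_p$ is a completion'', and the equations \eqref{eq_system}. By compactness, it suffices to find completions on $M$ itself which satisfy \eqref{eq_system} for all $p$ in a given finite set $\Gamma\subseteq S\setminus\{o\}$.

Put $g_p=\lfloor k\rfloor$ for $p\notin\Gamma$. By Lemma \ref{lem_acyclic}, we can list $\Gamma$ so that each $p$ comes after whichever of $\ell p$ and $rp$ belong to $\Gamma$. Going through this list, take \eqref{eq_system} as the definition of $g_p$. By \eqref{eq_closed}, every $g_p$ is a completion.
\end{proof}

From now on we work in $N$. For $x\in N$, write $[x]=\tp(\sh(x))$. We evaluate each sentence by the completion attached to the type of its shape:
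\[
g(x):=g_{[x]}(x).
\]

\begin{claim}\label{cl_diagonal}
The valuation $g$ is a completion, and for all sentences $\neg\phi$, $\phi\wedge\psi$, and $\forall v\phi$ of $N$,
\begin{gather*}
g(\neg\phi)=1-g(\phi), \qquad g(\phi\wedge\psi)=\min\{g(\phi),g(\psi)\},\\
g(\forall v\phi)=\min\{g(\phi(\num{x})) : x\in N\}.
\end{gather*}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_diagonal}]
Every $g_p$ is classical and extends $k$, so the same holds for $g$. Substitution preserves shapes, so $g$ evaluates both $\phi(\bar{s})$ and $\phi(\bar{t})$ by the regular valuation $g_{[\phi]}$. Hence $g$ is regular.

By \eqref{eq_system} and the definition of shapes,
\[
g_{[\neg\phi]}=g_{[\forall v\phi]}=g_{[\phi]}*g_{[\phi]},
\qquad
g_{[\phi\wedge\psi]}=g_{[\phi]}*g_{[\psi]}.
\]
Therefore
\begin{align*}
g(\neg\phi) &= 1-g_{[\phi]}(\phi),\\
g(\phi\wedge\psi) &= \min\{g_{[\phi]}(\phi),g_{[\psi]}(\psi)\},\\
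g(\forall v\phi) &= \min\{g_{[\phi]}(\phi(\num{x})) : x\in N\}.
\end{align*}
These are the required equations, because $[\phi(\num{x})]=[\phi]$ for every $x\in N$.
\end{proof}

Finally, let
\[
T=\{x\in N : g(x)=1\}, \qquad D=\{x\in N : k(x)\neq\half\}.
\]
We check that $(N,T,D)\models\CD^-$, using that $k=k*k$ and that $g$ agrees with $k$ on $D$.

\paragraph*{Regularity} The axioms $\synt{R1}$ and $\synt{R2}$ hold because $g$ and $k$ are regular.

\paragraph*{Truth} The axioms $\synt{T4}$--$\synt{T6}$ are the equations of Claim \ref{cl_diagonal}. On a sentence $s=t$, the valuation $k$ takes the correct classical value, and hence so does $g$. This is $\synt{T1}$. Let $x\in D$. Then $k(D\num{x})=1$, so $g(D\num{x})=1$, which is $\synt{T2}$. Also $k(T\num{x})=k(x)\neq\half$, so $g(T\num{x})=k(x)=g(x)$, which is $\synt{T3}$.

\paragraph*{Determinateness} The axioms $\synt{D1}$--$\synt{D4}$ can be read off the first four clauses of $k=k*k$. For $\synt{D5}$ and $\synt{D6}$, note that a minimum of values differs from $\half$ iff all of them differ from $\half$ or one of them is $0$. Furthermore, for a sentence $\phi$ we have $k(\phi)=0$ iff $\phi\in D$ and $g(\phi)=0$, that is, iff $D\phi\wedge T\neg\phi$. So the last two clauses of $k=k*k$ give $\synt{D5}$ and $\synt{D6}$.
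\end{proof}

The model-theoretic form of the result announced in \cite{wcislo} follows at once.

\begin{cor}
Every countable recursively saturated model of $\PA$ expands to a model of $\CD^-$.
\end{cor}

\begin{proof}
Such a model is resplendent \cite{bs}: any sentence with new predicates which holds in an expansion of an elementary extension also holds in an expansion of the model itself. Apply this to the conjunction of the finitely many axioms for $T$ and $D$, using Theorem \ref{th_main}.
\end{proof}

\begin{remark}
The theory $\CD^+$ of \cite{fh} strengthens $\synt{T2}$ to $Dx\equiv T(D\num{x})$. Our proof covers its version with arithmetical induction as well. In Claim \ref{cl_compactness}, the solutions for finite $\Gamma$ all satisfy $g_o=\lfloor k\rfloor$, so we may add this equation to the theory. Then $g=\lfloor k\rfloor$ on atomic sentences, and $g(D\num{x})=1$ iff $x\in D$.
\end{remark}

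\section{Appendix -- Formalised syntax}

By $\phi(\bar{s})$ we mean the result of simultaneously substituting the closed terms $\bar{s}$ for the free occurrences of a given sequence of distinct variables. The same variables are used in $\phi(\bar{t})$. The equation $\val{\bar{s}}=\val{\bar{t}}$ says that the two sequences have equal lengths and equal values termwise. We have used the following standard theorems of $\PA$. They concern codes only, so they need no induction for $T$ or $D$.
\begin{itemize}
\item Every sentence has exactly one of the forms $s=t$, $Tt$, $Dt$, $\neg\phi$, $\phi\wedge\psi$, $\forall v\phi$, and its components are unique.
\item Substitution commutes with $\neg$ and $\wedge$, and with $\forall v$ once $v$ is dropped from the substituted variables. Whether $\phi(\bar{s})$ is a sentence does not depend on the choice of $\bar{s}$.
\item $\val{\num{x}}=x$. If $\val{\bar{s}}=\val{\bar{t}}$ and $u$ is a term with $u(\bar{s})$ closed, then $\val{u(\bar{s})}=\val{u(\bar{t})}$.
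\item $\sh(\phi(\bar{s}))=\sh(\phi)$. This follows by induction on $\phi$, since all atomic formulae have shape $0$.
\end{itemize}

\end{document}
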